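\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Scaling limit for the long-range Abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Abelian sandpile on $\Z^d$ whose toppling rule is given by a symmetric random walk with jump probabilities of order $|y|^{-d-\alpha}$. For every $d\ge1$ and $\alpha\in(0,2)$ we prove that the rescaled odometer and final distribution converge, and we compute the limiting obstacle problem. Its operator is nonlocal, as for the divisible sandpile. The constant threshold is replaced by an explicit discontinuous function of the gradient and the Hessian, whose form changes at $\alpha=1$. We deduce that for $d\geq 2$ the limit shape never has a $C^2$ boundary, and for $d=1$ we find the single-source limit in closed form.
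\end{abstract}

\maketitle

\section{Introduction}

In the Abelian sandpile of Bak, Tang and Wiesenfeld \cite{BTW} (see also \cite{Dhar}), a site holding enough mass gives away a fixed amount, which is shared among other sites according to a fixed rule. In the divisible sandpile of Levine and Peres \cite{LP1,LP2}, the site gives away exactly its excess. Both models are studied through the odometer, which records how much each site has given away. The odometer of the Abelian sandpile must take integer values, and this makes it the harder model.

For the nearest-neighbor rule both scaling limits are known. The divisible sandpile converges to the classical obstacle problem \cite{LP2}. Pegden and Smart \cite{PS} proved that the Abelian sandpile converges to an obstacle problem for an implicitly defined operator, and Bou-Rabee \cite{BR} extended this to random initial data. On $\Z^2$, Levine, Pegden and Smart \cite{LPS1,LPS2} identified the operator in terms of an Apollonian circle packing, and Kalinin \cite{Kalinin} recently found straight segments in the boundary of the limit shape.

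For long-range rules, Fr\'ometa and Jara \cite{FJ} obtained the scaling limit of the divisible sandpile driven by a truncated $\alpha$-stable walk, with $d=2$ and $\alpha\in(1,2)$. Long-range divisible sandpiles on the torus are studied in \cite{CJR}, and long-range internal DLA on $\Z$ in \cite{CTW}. To our knowledge, no scaling limit has been proved for the long-range Abelian sandpile itself.

There are two obstructions. First, a positive fraction of each toppling goes to sites at bounded distance. Rounding the odometer to integers therefore changes the final heights by order one, and the divisible sandpile is not a good approximation. Second, the uniqueness proof in \cite{PS} transplants an odometer from one scale to another, using that its second differences have the same size at every scale. Here the odometer at scale $n$ has order $n^\alpha$, and its average second differences have order $n^{\alpha-2}$.

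We prove convergence by computing the cost of rounding exactly. At a site where the odometer is touched from below by a smooth function, each pair of jumps $\pm y$ contributes an integer second difference. This integer is at least $1$ unless the slope in direction $y$ is essentially an integer. Conversely, we build integer functions whose second differences along short jumps are at most $1$, and at most $0$ in the directions of integer slope. The result is an explicit equation in every dimension.

The construction uses minima of translates, a device also central in \cite{PS}, together with the least action principle \cite{FLP} and the last-toppling inequality behind Dhar's burning test \cite{Dhar}. A limit equation that is discontinuous at rational directions appeared earlier in the work of Feldman and Smart \cite{FS} on the boundary sandpile.

\subsection{Notations and results}

Fix $d\ge1$ and $\alpha\in(0,2)$. For $x\in\R^d$ let $[x]$ be a nearest point of $\Z^d$, and for a function $f$ on $\Z^d$ put $f^\square(x)=f([nx])$. We write
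\[
D_yf(x)=f(x+y)+f(x-y)-2f(x),\qquad F_K=\{y\in\Z^d:0<|y|\le K\}.
\]

For each $n$ let $p_n$ be a symmetric probability on $\Z^d$ with $p_n(0)=0$. We assume the following, for some constant $C_0$.
\begin{itemize}
\item[(H1)] $p_n(y)\le C_0|y|^{-d-\alpha}$ for all $y\ne0$, and $p_n(y)\ge C_0^{-1}|y|^{-d-\alpha}$ whenever $|y|=1$ or $C_0\le|y|\le n/C_0$.
\item[(H2)] $p_n\to p$ pointwise on $\Z^d$, and $n^{d+\alpha}p_n^\square\to J$ almost everywhere.
\item[(H3)] If $\alpha\le1$, the support of $J$ is unbounded.
\end{itemize}
Then $p$ is a probability. It describes the microscopic jumps, while $J$ describes the macroscopic ones. For $V\subset\R^d$ we write $p(V)=p(V\cap\Z^d)$. The basic example is $p_n(y)=c|y|^{-d-\alpha}$. The truncated kernels of \cite{FJ} also satisfy these assumptions.

A configuration is a nonnegative function on $\Z^d$. A site $X$ with mass at least $1$ may be \emph{toppled}: it loses mass $1$, and each site $X+y$ gains $p_n(y)$. This formulation with real masses is due to Gabrielov \cite{Gab}. When $p_n$ is rational with finite support, it is the usual chip-firing game on a multigraph. For instance, one may join $X$ and $X+y$ by $\lfloor(n^2/|y|)^{d+\alpha}\rfloor$ edges.

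Starting from a finitely supported configuration $\sigma_n$, we topple until every mass is below $1$. The \emph{odometer} $u_n(X)$ is the number of topplings at $X$, and the \emph{final distribution} is
\[
\nu_n=\sigma_n+L_nu_n,\qquad L_nf(X)=\sum_yp_n(y)\big(f(X+y)-f(X)\big).
\]
They are well defined by Proposition \ref{existence}. Throughout, $n$ is assumed to be large.

\subsection{Scaling procedure}

We consider two kinds of initial data.
\begin{itemize}
\item[(D)] \emph{A density.} The functions $\sigma_n^\square$ are supported in a fixed ball and converge uniformly to a continuous function $\rho$. We put $\sigma=\rho\,dx$ and $\R^d_*=\R^d$.
\item[(S)] \emph{A single source.} Here $\sigma_n=n^d\one_{\{0\}}$, and we assume that $J$ is homogeneous of degree $-d-\alpha$. We put $\sigma=\delta_0$, $\rho=0$ and $\R^d_*=\R^d\setminus\{0\}$.
\end{itemize}
The rescaled odometer is $U_n=n^{-\alpha}u_n^\square$. The limiting operator is
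\[
\cL f(x)=\lim_{\delta\to0}\cL^\delta f(x),\qquad \cL^\delta f(x)=\int_{|y|>\delta}\big(f(x+y)-f(x)\big)J(y)\,dy .
\]
A function $Q$ \emph{touches $f$ from below} at $x$ if $Q(x)=f(x)$ and $Q\le f$ near $x$. If $Q$ is smooth, then $\cL f(x)$ exists in $(-\infty,\infty]$. Touching from above is defined in the same way.

\subsection{Main results}

For $q\in\R^d$ define the subgroup
\[
\Lambda_q=\begin{cases}\{y\in\Z^d:q\cdot y=0\}&\text{if }\alpha<1,\\ \{y\in\Z^d:q\cdot y\in\Z\}&\text{if }\alpha=1,\\ \Z^d&\text{if }\alpha>1.\end{cases}
\]
For a symmetric matrix $A$ define the \emph{threshold}
\begin{equation}\label{Theta}
\Theta(q,A)=\frac12+\frac12\sup\big\{p(V\cap\Lambda_q):V\text{ a subspace of }\R^d,\ A\le0\text{ on }V\big\}.
\end{equation}
It takes values in $[\frac12,1]$ and is nonincreasing in $A$. For $\alpha>1$ it does not depend on $q$, and we write $\Theta(A)$. In that case it equals $1$ when $A\leq 0$ and $\frac12$ when $A>0$.

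We call a function $W\ge0$ \emph{admissible} if it is integrable and continuous on $\R^d_*$, the distribution $\sigma+\cL W$ is a bounded function, and
\begin{equation}\label{super}
\rho(x)+\cL W(x)\le\Theta\big(\nabla Q(x),D^2Q\big)
\end{equation}
whenever a quadratic polynomial $Q$ touches $W$ from below at a point $x\in\R^d_*$. With $1$ in place of $\Theta$, this would be the obstacle problem of the divisible sandpile.

\begin{theorem}\label{main}
There is a least admissible function $U$, and $U_n\to U$. The convergence is uniform in case {\rm(D)}, and uniform outside any neighborhood of the origin in case {\rm(S)}.
\end{theorem}

\begin{theorem}\label{final}
The final distributions $\nu_n^\square$ converge weakly-$*$ in $L^\infty(\R^d)$ to $\nu=\sigma+\cL U$. Moreover $0\le\nu\le1$, and $\nu\ge\frac12$ almost everywhere on $\{U>0\}$.
\end{theorem}

The dependence of $\Theta$ on the lattice is visible in the limit shape $\Omega=\{U>0\}$. Call $z\in\partial\Omega$ a \emph{round point} if, near $z$, the set $\Omega$ is the open region on the convex side of a $C^2$ hypersurface with positive principal curvatures.

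\begin{theorem}\label{shape}
Let $d\ge2$. Then $\Omega$ is bounded and has no round points. In particular, if $\Omega$ is nonempty, then it is not a domain with $C^2$ boundary, and it is not a ball.
\end{theorem}

For a single source and $J(y)=c|y|^{-d-\alpha}$, write $\cL=-b(-\Delta)^{\alpha/2}$. For $\theta>0$ define $R_\theta$ and $U_\theta$ by
\[
\theta R_\theta^d=\frac{\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\Gamma(\frac\alpha2)},\qquad
U_\theta(x)=\frac{2d\gamma_0}{\alpha b}\int_{|x|}^{R_\theta}\frac{(t^2-|x|^2)^{\alpha/2}}{t^{d+1}}\,dt\quad(|x|<R_\theta),
\]
and $U_\theta=0$ elsewhere. Here $\gamma_0=\Gamma(\frac d2)/(2^\alpha\pi^{d/2}\Gamma(\frac\alpha2)^2)$. We will see that $U_\theta$ solves the obstacle problem with constant threshold $\theta$.

\begin{theorem}\label{single}
In case {\rm(S)} with $J(y)=c|y|^{-d-\alpha}$, we have
\[
U_{\theta^*}\le U\le U_{1/2},\qquad\text{where }\ \theta^*=\tfrac12+\tfrac12\sup\{p(V):V\text{ a proper subspace}\}.
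\]
In particular, $U=U_{1/2}$ when $d=1$.
\end{theorem}

We do not obtain a rate of convergence, and we do not treat $\alpha\le1$ with compactly supported $J$.

\subsection{Organization of the paper}

Section \ref{s:exist} constructs the odometer. Section \ref{s:est} states the analytical estimates, which give subsequential limits and are proved in Section \ref{s:proofs}. Section \ref{s:lower} shows that every limit is admissible. Section \ref{s:test} turns real test functions into integer ones. Section \ref{s:conv} uses them to show that every limit lies below every admissible function, which proves Theorem \ref{main}. Theorems \ref{final}, \ref{shape} and \ref{single} are proved in Sections \ref{s:final}, \ref{s:shape} and \ref{s:single}.

The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Existence of the odometer function and Abelian property}\label{s:exist}

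A sequence of topplings is \emph{legal} if each site has mass at least $1$ when it is toppled. Given a finite legal sequence, we order $\Z^d$ totally by a relation $\prec$. The untoppled sites come first, in any order. The toppled sites follow, in the order of their last topplings.

\begin{lemma}\label{basic}
Let $u$ count the topplings of a finite legal sequence started from $\sigma_n$. If $v\ge0$ is bounded and integer valued and $\sigma_n+L_nv<1$, then $u\le v$. Moreover, whenever $u(X)>0$,
\begin{equation}\label{last}
\sigma_n(X)+\sum_yp_n(y)\big(u(X+y)-u(X)-\one\{X+y\succ X\}\big)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Just before the first toppling that takes the count at some site $X$ above $v(X)$, the mass at $X$ is at most $\sigma_n(X)+L_nv(X)<1$. So there is no such toppling. Next, after its last toppling $X$ has nonnegative mass, and it later receives at least $p_n(y)$ from each site $X+y\succ X$. This is \eqref{last}.
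\end{proof}

Rounding a real function $\Phi$ up may increase $L_n\Phi$ by almost $1$. The next lemma provides a margin.

\begin{lemma}\label{rough}
Let $c_0=1/(2C_0^2)$. For every bounded $\Phi:\Z^d\to\R$ there is an integer valued $v$ with $\Phi\le v\le\Phi+2$ and $L_nv\le L_n\Phi+1-c_0$.
\end{lemma}

\begin{proof}
Let $p_1=p_n(e_1)\in[C_0^{-1},\frac12]$, $\eta=p_1/4$ and $f=\lceil\Phi\rceil-\Phi$. Obtain $v$ from $\lceil\Phi\rceil$ by adding $1$ at each site $X$ where $f(X)<\eta$ and both $f(X\pm e_1)>\frac12$. Then $\bar f=v-\Phi$ takes values in $[0,1+\eta)$.

If $\bar f(X)>\frac12$, then $L_n\bar f(X)\le\frac12+\eta$. Otherwise none of the sites $X$, $X\pm e_1$ was raised, and there are two cases. If $f(X)\ge\eta$, then
\[
L_n\bar f(X)\le(1-2p_1)(1+\eta)+2p_1-\eta=1-p_1^2/2 .
\]
If $f(X)<\eta$, then one of $f(X\pm e_1)$ is at most $\frac12$, so $L_n\bar f(X)\le1+\eta-p_1/2=1-\eta$. All three bounds are at most $1-c_0$.
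\end{proof}

Let $P^n_t=\exp(tn^\alpha L_n)$. By Lemma \ref{heat} below, which concerns only the random walk, there is $T\geq 1$ independent of $n$ such that $P^n_T\sigma_n<c_0$.

\begin{proposition}\label{existence}
Every legal sequence is finite. All maximal legal sequences have the same toppling counts $u_n$, and
\begin{equation}\label{apriori}
0\le u_n\le n^\alpha\int_0^TP^n_t\sigma_n\,dt+2 .
\end{equation}
\end{proposition}

\begin{proof}
The function $\Phi=n^\alpha\int_0^TP_t^n\sigma_n\,dt$ satisfies $\sigma_n+L_n\Phi=P^n_T\sigma_n<c_0$. By Lemmas \ref{rough} and \ref{basic}, the counts $u$ of any finite legal sequence satisfy \eqref{apriori}. In particular $u\le M_n:=\max\Phi+2$.

Let $S=\{u>0\}$. If $X\in S$ and $\sigma_n(X)=0$, then $\sum_yp_n(y)u(X+y)\ge1$, so $p_n(S-X)\ge1/M_n$. Summing \eqref{last} over $S$ and using conservation of mass gives
\[
\sum_X\sigma_n(X)\ge\frac12\sum_{X\in S}p_n(S-X)\ge\frac{|S|-|\{\sigma_n>0\}|}{2M_n}.
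\]
Thus legal sequences have bounded length. By Lemma \ref{basic}, the counts of any two maximal ones dominate each other.
\end{proof}

From now on, $\prec$ refers to a fixed maximal legal sequence for $\sigma_n$.

\section{Analytical estimates}\label{s:est}

Let $h^n_t=n^d(P^n_t\one_{\{0\}})^\square$. Let $P_t$ be the semigroup generated by $\cL$, and $h_t$ its density.

\begin{lemma}\label{heat}
For every $t>0$ we have $h^n_t\le C(t^{-d/\alpha}+t^{-d/2})$, and $h_t^n\to h_t$ uniformly and in $L^1$. For $0<t\le T$ and $x\in\frac1n\Z^d$,
\begin{equation}\label{offdiag}
h^n_t(x)\le C_T\,t\,(t^{1/\alpha}+|x|)^{-d-\alpha}.
\end{equation}
The same bound holds for $h_t$ on $\R^d$.
\end{lemma}

Suppose that $W\in L^1$ and that $\nu_W=\sigma+\cL W$ is bounded. Testing against $P_t\varphi$ for $\varphi\in C_c^\infty$ gives Duhamel's formula
\begin{equation}\label{duhamel}
W=P_\tau W+\int_0^\tau P_t(\sigma-\nu_W)\,dt\qquad(\tau>0).
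\end{equation}
Put $g=\int_0^1P_t\sigma\,dt$. By \eqref{duhamel}, $W-g$ is bounded, uniformly continuous and integrable. Hence $W$ vanishes at infinity. The function $g$ is continuous, except in case (S) with $d\ge\alpha$, where it tends to $+\infty$ at the origin. So for $W\geq0$ and any constant $H>0$, the function $\min(W,H)$ is uniformly continuous on $\R^d$.

\begin{lemma}\label{compact}
Every subsequence has a further subsequence along which $\nu_n^\square\to\nu$ weakly-$*$ and $U_n\to U$ in the sense of Theorem \ref{main}. The function $U$ is nonnegative, integrable and continuous on $\R^d_*$, and $\nu=\sigma+\cL U$. Along this subsequence, if $X_n/n\to x\in\R^d_*$, then
\begin{equation}\label{tail}
\sum_{|y|>\delta n}p_n(y)\big(u_n(X_n+y)-u_n(X_n)\big)\longrightarrow\cL^\delta U(x),
\end{equation}
and $\cL^\delta U$ is continuous on $\R^d_*$.
\end{lemma}

We call such a function $U$ a \emph{limit point}, and we take limits in $n$ along the corresponding subsequence. The last estimate keeps maxima away from the source.

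\begin{lemma}\label{origin}
In case {\rm(S)}, let $F$ be the sum of an integrable function, continuous on $\R^d_*$, and a Schwartz function. Suppose that $\cL F-a\delta_0$ is bounded for some $a>0$. Then $\limsup_{x\to0}F(x)<\sup F<\infty$.
\end{lemma}

\section{Admissibility of the limit}\label{s:lower}

\begin{proposition}\label{lower}
Every limit point $U$ is admissible.
\end{proposition}

\begin{proof}
By Lemma \ref{compact} we only need to check \eqref{super}. Let $Q$ touch $U$ from below at $x_0\in\R^d_*$, and put $q=\nabla Q(x_0)$ and $A=D^2Q$. Fix $K\ge1$.

Call a set $S\subset F_K$ \emph{bad} if $A\le0$ fails on its linear span. For each bad $S$, choose an integer combination $v_S$ of its elements with $v_S\cdot Av_S>0$. Fix $\eta\in(0,1)$ so small that $A'=A-2\eta I$ satisfies $v_S\cdot A'v_S>0$ for all bad $S$. Let $\delta$ be so small that $\overline B_{2\delta}(x_0)\subset\R^d_*$ and $U\ge Q$ on this ball. Let $0<r\le\eta\delta/2$. For $|\zeta|\le r$ define
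\[
\varphi_\zeta(x)=Q(x)-\eta|x-x_0|^2+\zeta\cdot(x-x_0).
\]
Let $x(\zeta)$ be the lexicographically first minimizer of $U_n-\varphi_\zeta$ on $\frac1n\Z^d\cap\overline B_{2\delta}(x_0)$, and put $q(\zeta)=\nabla\varphi_\zeta(x(\zeta))$. For large $n$ and all $\zeta$, we have $|x(\zeta)-x_0|\le2r/\eta\le\delta$. Hence $|q(\zeta)-q|\le Cr/\eta$.

\emph{Choice of the slope.} We claim that, for any constant $C_1$ and all large $n$, there is a $\zeta$ with
\begin{equation}\label{generic}
\operatorname{dist}\big(q(\zeta)\cdot v_S,\ n^{1-\alpha}\Z\big)>C_1/n\qquad\text{for all bad }S.
\end{equation}
Adding the two minimality inequalities for $\zeta$ and $\zeta'$ gives $(\zeta'-\zeta)\cdot(x(\zeta')-x(\zeta))\ge0$. Take $v=v_S$ and $\zeta'=\zeta+\tau A'v$ with $\tau>0$. Then
\[
\big(q(\zeta')-q(\zeta)\big)\cdot v=\big(x(\zeta')-x(\zeta)\big)\cdot A'v+\tau\,v\cdot A'v\ \ge\ \tau\,v\cdot A'v .
\]
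So along each line parallel to $A'v$, the bounded function $q(\zeta)\cdot v$ increases at a rate bounded below. The values forbidden by \eqref{generic} form $O(1+n^{\alpha-1})$ intervals of length $2C_1/n$. By Fubini's theorem, \eqref{generic} fails on a set of $\zeta$ of measure $O(n^{-1}+n^{\alpha-2})$. This tends to $0$, which proves the claim.

\emph{The cost of integrality.} Take such a $\zeta$, with $C_1$ specified below, and let $X=nx(\zeta)$. For $|y|\le\delta n$, minimality gives
\begin{equation}\label{touch}
u_n(X\pm y)-u_n(X)\ge\pm n^{\alpha-1}q(\zeta)\cdot y+\tfrac12n^{\alpha-2}\,y\cdot A'y .
\end{equation}
For $y\in F_K$, the integer $D_yu_n(X)$ is therefore nonnegative. Let $S$ be the set of $y\in F_K$ for which it vanishes.

If $y\in S$, the two inequalities \eqref{touch} show that the integer $u_n(X+y)-u_n(X)$ is within $Cn^{\alpha-2}$ of $n^{\alpha-1}q(\zeta)\cdot y$. That is,
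\begin{equation}\label{resonant}
\operatorname{dist}\big(q(\zeta)\cdot y,\ n^{1-\alpha}\Z\big)\le C/n\qquad(y\in S),
\end{equation}
where $C$ depends only on $A$ and $K$. Choose $C_1$ large in terms of this constant and the coefficients of the vectors $v_S$. Then \eqref{generic} and \eqref{resonant} show that $S$ is not bad.

Also $S\subset\Lambda_q$ when $r$ is small and $n$ is large. For $\alpha>1$ there is nothing to prove. For $\alpha\le 1$ it follows from \eqref{resonant} and $|q(\zeta)-q|\le Cr/\eta$, because $F_K$ is finite and $n^{1-\alpha}$ equals $1$ or tends to infinity. We conclude that $p(S)\le2\Theta(q,A)-1$.

We have $D_yu_n(X)\ge1$ on $F_K\setminus S$. Using \eqref{touch} and (H1) for $K<|y|\le\delta n$, we get
\[
1>\nu_n(X)\ge\sigma_n(X)+\tfrac12p_n(F_K\setminus S)-C\delta^{2-\alpha}+\sum_{|y|>\delta n}p_n(y)\big(u_n(X+y)-u_n(X)\big).
\]
Let $n\to\infty$ and then $r\to0$. By \eqref{tail},
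\[
\rho(x_0)+\cL^\delta U(x_0)\le\Theta(q,A)+\tfrac12\big(1-p(F_K)\big)+C\delta^{2-\alpha}.
\]
Letting $\delta\to0$ and then $K\to\infty$ gives \eqref{super}.
\end{proof}

\section{Integer test functions}\label{s:test}

Let $\psi$ be a function on $\R^d$ and $x\in\frac1n\Z^d$. We say that $y\in\Z^d$ is \emph{flat} for $\psi$ at $x$ if there is an integer $j$ with
\[
n^\alpha\big(\psi(x+y/n)-\psi(x)\big)\le j\quad\text{and}\quad n^\alpha\big(\psi(x-y/n)-\psi(x)\big)\le-j .
\]
The next proposition says that flat directions cost nothing when $\psi$ is rounded, and that the other directions cost no more than in Section \ref{s:lower}.

\begin{proposition}\label{upper}
Let $U$ be a limit point, let $O$ be a bounded open set with $\overline O\subset\R^d_*$, and let $\delta,\kappa>0$ and $K\ge1$. Let $\psi_n$ converge locally uniformly to a continuous function $\psi$, and suppose that
\[
\psi_n(x)\ge-C(1+|x|)\quad\text{and}\quad D_z\psi_n(x)\le\kappa|z|^2\qquad\text{for all }x,z\in\R^d .
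\]
Assume that every maximizer $x$ of $U-\psi$ on $\overline O$ satisfies $U(x)>0$ and $\overline B_\delta(x)\subset O$.

Then there are a maximizer $x$ and, along a subsequence, points $x_n\in\frac1n\Z^d$ tending to $x$, such that the set $E$ of vectors in $F_K$ that are flat for $\psi_n$ at $x_n$ does not depend on $n$, and
\begin{equation}\label{upperineq}
\rho(x)+\cL^\delta U(x)+C\kappa\delta^{2-\alpha}\ge\tfrac12p(F_K)+\tfrac12p(E).
\end{equation}
The constant in \eqref{upperineq} depends only on $d$, $\alpha$ and $C_0$.
\end{proposition}

\begin{proof}
Let $f(X)=\lceil n^\alpha\psi_n(X/n)\rceil$, and define the integer valued function
\begin{equation}\label{hatf}
\hat f(X)=\min_{t\in\Z^{F_K}}\Big\{f\Big(X+\sum_{y\in F_K}t_yy\Big)+\sum_{y\in F_K}\frac{t_y(t_y+1)}2\Big\}.
\end{equation}
Let $X\in n\overline O$, let $t$ be a minimizer, and put $X^*=X+\sum t_yy$. Comparison with $t=0$, together with the lower bound on $\psi_n$, gives $|t|=O(n^{\alpha/2})=o(n)$. Since $f(X^*)\le\hat f(X)\le f(X)$, it follows that $n^{-\alpha}\hat f(nx)-\psi(x)\to0$ uniformly on $\frac1n\Z^d\cap\overline O$.

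Using the same $t$ in \eqref{hatf} at $X\pm y$ gives $D_y\hat f(X)\le D_yf(X^*)$ for every $y$. Therefore
\begin{equation}\label{d1}
D_y\hat f(X)\le\kappa n^{\alpha-2}|y|^2+2,\qquad D_y\hat f(X)\le0\ \text{ if $y$ is flat for $\psi_n$ at }X^*/n.
\end{equation}
For $y\in F_K$ we may instead replace $t_y$ by $t_y\mp1$ at $X\pm y$, which leaves $X^*$ unchanged. The second difference of $t(t+1)/2$ equals $1$, so
\begin{equation}\label{d2}
D_y\hat f(X)\le1\qquad(y\in F_K).
\end{equation}

Let $X$ be the $\prec$-first maximizer of $u_n-\hat f$ on $\Z^d\cap n\overline O$, and put $x_n=X^*/n$. Along a subsequence, $X/n$ and $x_n$ converge to a maximizer $x$ of $U-\psi$, and the set $E$ is constant. For large $n$ we have $u_n(X)>0$, and $X+y\in nO$ for $|y|\le\delta n$.

For such $y\ne0$, either $X+y$ is another maximizer, and then $X+y\succ X$, or the integer $u_n-\hat f$ is smaller there by at least $1$. In both cases
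\[
u_n(X+y)-u_n(X)-\one\{X+y\succ X\}\le\hat f(X+y)-\hat f(X)-1 .
\]
Insert this in \eqref{last} and use the symmetry of $p_n$. We get
\[
0\le\sigma_n(X)+\sum_{|y|\le\delta n}p_n(y)\big(\tfrac12D_y\hat f(X)-1\big)+\sum_{|y|>\delta n}p_n(y)\big(u_n(X+y)-u_n(X)\big).
\]
By \eqref{d1}, \eqref{d2} and (H1), the first sum is at most $-\frac12p_n(F_K)-\frac12p_n(E)+C\kappa\delta^{2-\alpha}$. Now let $n\to\infty$ and apply \eqref{tail}.
\end{proof}

When $\alpha>1$ the lattice slopes are large, so making them integers has no macroscopic effect. This gives a pointwise converse to \eqref{super}.

\begin{corollary}\label{sub}
Let $\alpha>1$. Suppose that a quadratic polynomial $Q$ with Hessian $A$ touches a limit point $U$ from above at $x_0\in\R^d_*$, and that $U(x_0)>0$. Then $\rho(x_0)+\cL U(x_0)\ge\Theta(A+\eta I)$ for every $\eta>0$.
\end{corollary}

\begin{proof}
Let $V$ be a subspace on which $A+\eta I\le0$, and let $\pi$ be the orthogonal projection onto $V^\perp$. For large $\kappa$ the matrix $\kappa\pi-A$ is positive definite. Put $\xi_n=[n^{\alpha-1}\nabla Q(x_0)]\in\Z^d$ and
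\[
\psi_n(x)=n^{1-\alpha}\xi_n\cdot x+\tfrac\kappa2|\pi(x-x_0)|^2 .
\]
Every $y\in V\cap\Z^d$ is flat for $\psi_n$ at every point, with $j=\xi_n\cdot y$. Since $\alpha>1$, we have $n^{1-\alpha}\xi_n\to\nabla Q(x_0)$. So for small $\delta$, the point $x_0$ is the only maximizer of $U-\lim\psi_n$ on $\overline B_{2\delta}(x_0)$. Apply Proposition \ref{upper}, and let $\delta\to0$ and $K\to\infty$. The result is $\rho(x_0)+\cL U(x_0)\ge\frac12+\frac12p(V)$.
\end{proof}

\section{Convergence of odometers}\label{s:conv}

\begin{proposition}\label{comparison}
If $U$ is a limit point and $W$ is admissible, then $U\le W$.
\end{proposition}

We argue by contradiction. After a common preparation, the proof splits according to the value of $\alpha$.

\subsection{Preparation}

Suppose that $U>W$ somewhere. In case (S), replace $W$ by $\lambda^\alpha W(\cdot/\lambda)$, with $\lambda>1$ so close to $1$ that this is still true. The new function still satisfies \eqref{super}, because $J$ is homogeneous and $\Theta(\lambda^{\alpha-1}q,\lambda^{\alpha-2}A)=\Theta(q,A)$. Now $\cL(U-W)-(\lambda^d-1)\delta_0$ is bounded, so Lemma \ref{origin} applies.

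In both cases (D) and (S), $m=\sup(U-W)$ is positive and finite. Let $B$ be an open ball outside which $U<m/4$. Put $\Psi=0$ if $\alpha\le1$. If $\alpha>1$, put $\Psi(x)=\frac m4e^{-|x|^2/R^2}$, where $\overline B\subset B_{R/2}(0)$.

The maximizers of $U-W-\Psi$ form a nonempty compact subset of $B\cap\R^d_*\cap\{U>0\}$. In case (S) this uses Lemma \ref{origin} again. Let $O$ be an open neighborhood of the maximizers whose closure lies in $B\cap\R^d_*\cap\{U>0\}$.

For large $H$, the functions $\tilde U=\min(U,H)$ and $\tilde W=\min(W,H)$ are bounded and uniformly continuous. They agree with $U$ and $W$ near $\overline O$. Since $\tilde U-\tilde W\le(U-W)_+$, the function $\tilde U-\tilde W-\Psi$ has the same maximizers as before. Near $\overline O$ we have, for all $\delta>0$,
\begin{equation}\label{trunc}
\cL^\delta U\le\cL^\delta\tilde U+\eps_H,\qquad\cL^\delta W\ge\cL^\delta\tilde W,
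\end{equation}
where $\eps_H\le C\|(U-H)_+\|_{L^1}$ tends to $0$ as $H\to\infty$.

\subsection{The case $\alpha>1$}

On $\overline B$ the Hessian of $\Psi$ is negative definite. For $x\in\overline B$ and $y\neq0$ we also have $D_y\Psi(x)<0$, since
\[
e^{-|y|^2/R^2}\cosh(2x\cdot y/R^2)\le\exp\big(-|y|^2/R^2+2|x|^2|y|^2/R^4\big)<1.
\]
So there is $\eta>0$ with $D^2\Psi\le-4\eta I$ and $\cL\Psi\le-4\eta$ on $\overline B$. Fix $H$ with $\eps_H<\eta$, and set
\[
U^\eps(x)=\max_z\Big\{\tilde U(x+z)-\frac{|z|^2}\eps\Big\},\qquad W_\eps(x)=\min_z\Big\{\tilde W(x+z)+\frac{|z|^2}\eps\Big\}.
\]
These converge uniformly to $\tilde U$ and $\tilde W$ as $\eps\to0$. So for small $\eps$, the semiconvex function $U^\eps-W_\eps-\Psi$ attains its maximum only in $O$.

We use two standard facts about a semiconvex function $F$; see \cite[Appendix]{CIL}. By Alexandrov's theorem, $F$ is twice differentiable almost everywhere. By Jensen's lemma, if the center of a closed ball is the only maximizer of $F$ on that ball, then for each $r>0$ the maximizers on the ball of the functions $F(x)-\zeta\cdot x$, $|\zeta|\le r$, form a set of positive measure.

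Add to $\Psi$ a small bounded smooth function that makes the maximizer unique, and then a small linear function cut off far from $B$. We obtain a function $\Psi_\eps$ with $D^2\Psi_\eps\le-3\eta I$ and $\cL\Psi_\eps\le-3\eta$ on $B$, such that $U^\eps-W_\eps-\Psi_\eps$ has a global maximum at a point $x\in O$ where $U^\eps$ and $W_\eps$ are twice differentiable. Let $A$ and $A'$ be their Hessians at $x$. Then
\begin{equation}\label{gap}
A+2\eta I\le A'-\eta I,\qquad\cL U^\eps(x)\le\cL W_\eps(x)-3\eta .
\end{equation}

Let $z$ and $z'$ attain the extrema defining $U^\eps(x)$ and $W_\eps(x)$. Both are $O(\sqrt\eps)$. For all $y$,
\begin{align*}
\tilde U(x+z+y)-\tilde U(x+z)&\le U^\eps(x+y)-U^\eps(x),\\
\tilde W(x+z'+y)-\tilde W(x+z')&\ge W_\eps(x+y)-W_\eps(x).
\end{align*}
Hence a quadratic with Hessian $A+\eta I$ touches $U$ from above at $x+z$, and a quadratic with Hessian $A'-\eta I$ touches $W$ from below at $x+z'$. By Corollary \ref{sub}, \eqref{super}, \eqref{trunc} and the monotonicity of $\Theta$,
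\[
\rho(x+z)+\cL U^\eps(x)+\eta\ \ge\ \Theta(A+2\eta I)\ \ge\ \Theta(A'-\eta I)\ \ge\ \rho(x+z')+\cL W_\eps(x).
\]
With \eqref{gap} this gives $\rho(x+z)-\rho(x+z')\ge2\eta$, which is false for small $\eps$.

\subsection{The case $\alpha\le1$}

The preceding argument fails here, because a small perturbation of the gradient destroys the group $\Lambda_q$. We instead replace $\tilde W$ by a nearby function that has enough flat directions at every point.

Fix $K\ge1$ and a small $s>0$. Let $k$ be the $C^1$ function on $\R$ with $k(0)=0$ whose derivative equals $j$ on $[js-\frac s4,js+\frac s4]$ for each $j\in\Z$, and is affine on the remaining intervals. Then $k\ge0$, $0\le k''\le2/s$ and $k(t)\ge t^2/(2s)-|t|/4$. Define
\begin{equation}\label{erosion}
\psi(x)=\min_{t\in\R^{F_K}}\Big\{\tilde W\Big(x+\sum_{y\in F_K}t_yy\Big)+\sum_{y\in F_K}k(t_y)\Big\}.
\end{equation}
The minimizers are $O(\sqrt s)$, with a constant depending on $K$ and $H$. Hence $0\le\psi\le\tilde W$, and $\psi\to\tilde W$ uniformly as $s\to0$. The function $\psi$ is uniformly continuous. Varying the coordinates $t_{e_1},\dots,t_{e_d}$ shows that $D_z\psi\le2|z|^2/s$.

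\begin{lemma}\label{structure}
Let $s$ be small and $x\in\overline O$. There are a point $x^*=x+O(\sqrt s)$ and a set $E\subset F_K$ such that, for all $\delta>0$,
\begin{equation}\label{structineq}
\rho(x^*)+\cL^\delta\psi(x)\le\tfrac12+\tfrac12p(E)+\tfrac12\big(1-p(F_K)\big)+C\delta^{2-\alpha}/s .
\end{equation}
Moreover, if $n\ge8/s$ and $x\in\frac1n\Z^d$, then every $y\in E$ is flat for $\psi$ at $x$.
\end{lemma}

\begin{proof}
Let $\beta$ be a smooth, even, $s$-periodic function with $\beta=0$ on $[0,\frac s8]$ and $\beta'>0$ on $(\frac s8,\frac s2)$. For small $\eps>0$, the function $k_\eps=k+\eps\beta$ satisfies $k_\eps''\le3/s$, and
\begin{equation}\label{deep}
k_\eps'(t)=j\in\Z\quad\Longrightarrow\quad|t-js|\le s/8 .
\end{equation}
Indeed, $k_\eps'$ lies strictly between $j$ and $j+1$ on $(js+\frac s8,js+\frac{7s}8)$.

Let $t^\eps$ be a minimizer of \eqref{erosion} with $k_\eps$ in place of $k$. Put $x^\eps=x+\sum t^\eps_yy$, and define $q\in\R^d$ by $q_i=-k_\eps'(t^\eps_{e_i})$. Varying the coordinates $t_{e_i}$ gives
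\[
\tilde W(x^\eps+z)\ge\tilde W(x^\eps)+q\cdot z-\frac3{2s}|z|^2\qquad(z\in\R^d).
\]
By \eqref{super} and \eqref{trunc},
\begin{equation}\label{atxe}
\rho(x^\eps)+\cL^\delta\tilde W(x^\eps)\le\tfrac12+\tfrac12p(\Lambda_q)+C\delta^{2-\alpha}/s .
\end{equation}

Next let $y\in F_K$. Increasing $t_y$ by $\tau$ and decreasing each $t_{e_i}$ by $\tau y_i$ leaves $x^\eps$ unchanged. By minimality, $k_\eps'(t^\eps_y)=-q\cdot y$. So if $y\in\Lambda_q$, then \eqref{deep} gives $|t^\eps_y-js|\le s/8$ for some integer $j$, and $j=0$ when $\alpha<1$.

Let $\eps\to0$ along a sequence for which $E=\Lambda_q\cap F_K$ is constant and $t^\eps$ converges. The limit $t$ is a minimizer of \eqref{erosion}. Put $x^*=x+\sum t_yy$. Using this same $t$ at other points gives $\psi(x+z)-\psi(x)\le\tilde W(x^*+z)-\tilde W(x^*)$ for all $z$. Hence $\cL^\delta\psi(x)\le\cL^\delta\tilde W(x^*)$, and \eqref{structineq} follows from \eqref{atxe}.

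Finally, let $y\in E$. Then $k$ is affine with slope $j$ on $[t_y-\frac s8,t_y+\frac s8]$. Replacing $t_y$ by $t_y\mp\frac1n$ gives $\psi(x\pm y/n)\le\psi(x)\mp j/n$. The number $n^{\alpha-1}j$ is an integer, both for $\alpha=1$ and for $\alpha<1$. So $y$ is flat.
\end{proof}

We can now finish the proof of Proposition \ref{comparison}. For small $s$, the maximizers of $\tilde U-\psi$ lie in a compact subset of $O$. The maximum is at least $m$, while $\tilde U-\psi<m/4$ outside $B$. So at each maximizer $x$, for $\delta\le1$,
\begin{equation}\label{gain}
\cL^\delta\tilde U(x)\le\cL^\delta\psi(x)-\gamma,\qquad\gamma=\frac{3m}4\int_{|y|>1+\operatorname{diam}B}J(y)\,dy .
\end{equation}
The constant $\gamma$ is positive by (H3). It does not depend on $H$, $K$, $s$ or $\delta$.

Apply Proposition \ref{upper} with $\psi_n=\psi$, $\kappa=2/s$ and $\delta$ small. Then apply Lemma \ref{structure} at the resulting points $x_n$. Combining \eqref{upperineq}, \eqref{structineq}, \eqref{trunc} and \eqref{gain}, we get
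\[
\gamma\le\eps_H+\big(1-p(F_K)\big)+\sup_{|x-x'|\le C_{K,H}\sqrt s}|\rho(x)-\rho(x')|+C\delta^{2-\alpha}/s .
\]
Choose $H$ and $K$ large, then $s$ small, then $\delta$ small. The right side becomes less than $\gamma$, a contradiction. This proves Proposition \ref{comparison}.

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{lower} and \ref{comparison}, every limit point is the least admissible function. So there is only one limit point, and Lemma \ref{compact} gives convergence of the whole sequence.
\end{proof}

\section{Convergence of the final distribution}\label{s:final}

\begin{proof}[Proof of Theorem \ref{final}]
By Lemma \ref{compact} and Theorem \ref{main}, every weak-$*$ limit of $\nu_n^\square$ equals $\sigma+\cL U$. The bounds $0\le\nu\le1$ hold because $0\le\nu_n<1$.

Let $\varphi\ge0$ be smooth with compact support in $\R^d_*\cap\{U>0\}$, and put $\varphi_n(X)=\varphi(X/n)$. For large $n$, every site in the support of $\varphi_n$ has toppled. By \eqref{last} and the symmetry of $p_n$,
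\begin{align*}
\sum_X\varphi_n(X)\nu_n(X)&\ge\sum_{X,y}p_n(y)\varphi_n(X)\one\{X+y\succ X\}\\
&\ge\frac12\sum_X\varphi_n(X)-\frac12\sum_{X,y}p_n(y)|\varphi_n(X+y)-\varphi_n(X)| .
\end{align*}
The last sum is $o(n^d)$ by (H1). Hence $\int\varphi\,\nu\ge\frac12\int\varphi$.
\end{proof}

\section{The free boundary}\label{s:shape}

In this section $d\ge2$. In case (S), the origin is then an interior point of $\Omega$. For $z\in\partial\Omega$ put
\[
a_\delta(z)=\rho(z)+\cL^\delta U(z),\quad a(z)=\rho(z)+\cL U(z),\quad\omega(z,\delta)=\int_{|y|\le\delta}\frac{U(z+y)}{|y|^{d+\alpha}}\,dy .
\]
Since $U(z)=0$, the continuous functions $a_\delta$ increase to $a$ as $\delta\downarrow0$. Testing \eqref{super} with $Q=0$ gives $a\le1$. By (H1), $\omega(z,\delta)\le C(a(z)-a_\delta(z))$ for small $\delta$.

\begin{lemma}\label{growth}
For $z\in\partial\Omega$ we have $\sup_{B_r(z)}U=o(r^\alpha)$ as $r\to0$. This holds uniformly on any compact set of points $z$ on which $\omega(z,\delta)\to0$ uniformly.
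\end{lemma}

\begin{proof}
Let $x\in B_r(z)$, $\lambda\in(0,1]$ and $\tau=(\lambda r)^\alpha$. By \eqref{duhamel}, \eqref{offdiag} and $\nu\ge0$,
\[
U(x)\le C\tau+C\tau\int\frac{U(y)\,dy}{(\lambda r+|x-y|)^{d+\alpha}} .
\]
The region $|y-z|>2r$ contributes at most $C$ to the integral, because $a(z)\le1$ and $U\in L^1$. The rest contributes at most $C\lambda^{-d-\alpha}\omega(z,2r)$. Hence $U(x)\le Cr^\alpha(\lambda^\alpha+\lambda^{-d}\omega(z,2r))$. Let $r\to0$ and then $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
\emph{Step 1: $\Omega$ is bounded.} Suppose that $U(x_1)>0$ with $|x_1|$ large, and let $\eps=\sup_{B_3(x_1)}U$. Apply Proposition \ref{upper} with $\psi_n(x)=2\eps|x-x_1|^2$, $O=B_3(x_1)$, $\delta=1$, and $K$ such that $p(F_K)\ge\frac12$. We obtain $x\in B_1(x_1)$ with $\cL^1U(x)+C\eps\ge\frac14$. The left side tends to $0$ as $|x_1|\to\infty$, so $|x_1|$ is bounded.

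Suppose now that round points exist. They form a relatively open subset of $\partial\Omega$, on which the Gauss map is a local homeomorphism.

\emph{Step 2: $a\le\frac12$ at round points.} Since $a$ is lower semicontinuous, it suffices to treat a round point $z$ whose inner unit normal $e$ satisfies $e\cdot y\ne0$ for all $y\in\Z^d\setminus\{0\}$.

Fix $K$, and choose $M$ with $M(e\cdot y)^2>|y|^2$ for all $y\in F_K$. Put $\xi(x)=e\cdot(x-z)$. Points near $z$ that are not in $\Omega$ satisfy $\xi(x)\le C_2|x-z|^2$. Hence, for small $r$, the function
\[
\ell(x)=\frac{\xi(x)}{2C_2}+M\xi(x)_+^2-|x-z|^2
\]
is negative on $\overline B_r(z)\setminus(\Omega\cup\{z\})$.

Let $\beta=\min(\alpha,1)$. By Lemma \ref{growth}, $U(x)^{1/\beta}=o(|x-z|)$. So for $\eta>0$, the function $U^{1/\beta}-\eta\ell$ has a negative minimum $-\eta c_\eta$ on $\overline B_r(z)$, attained at some point $x_\eta$. Then $\ell(x_\eta)>0$, so $x_\eta\in\Omega$ and $\xi(x_\eta)>0$. As $\eta\to0$ we have $U(x_\eta)\to0$, and therefore $x_\eta\to z$. The function $\varphi=\eta^\beta(\ell-c_\eta)_+^\beta$ lies below $U$ on $\overline B_r(z)$. It equals $U$ at $x_\eta$ and is smooth near that point.

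If $\alpha>1$, the Hessian of $\varphi$ at $x_\eta$ is positive on each $y\in F_K$. If $\alpha\le1$ and $\eta$ is small, the gradient $q$ of $\varphi$ at $x_\eta$ is nonzero and nearly parallel to $e$, and it is small when $\alpha=1$. So $\Lambda_q\cap F_K=\emptyset$. In all cases, \eqref{super} gives
\[
\rho(x_\eta)+\cL U(x_\eta)\le\tfrac12+\tfrac12\big(1-p(F_K)\big).
\]

For $\alpha\ge1$ we have $D_y\varphi(x_\eta)\ge-2\eta|y|^2$. For $\alpha<1$ put $h=\ell(x_\eta)-c_\eta$. Taylor's theorem and $\varphi\geq0$ then give $D_y\varphi(x_\eta)\ge-C\eta^\alpha\min(h^{\alpha-2}|y|^2,h^\alpha)$. In both cases, $\cL U(x_\eta)\ge\cL^\delta U(x_\eta)-C\eta^\beta$ for $\delta\le r/2$. Letting $\eta\to0$, $\delta\to0$ and $K\to\infty$, we get $a(z)\le\frac12$.

\emph{Step 3: a lower bound.} Let $z$ be a round point with inner unit normal $e$. Let $V$ be either $\{0\}$ or $e^\perp$. In the second case, assume that $\omega(\cdot,\delta)\to0$ uniformly on a neighborhood of $z$ in $\partial\Omega$. We claim that
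\begin{equation}\label{lowera}
a(z)\ge\tfrac12+\tfrac12p(V).
\end{equation}

Let $\pi$ be the orthogonal projection onto $V^\perp$, let $N$ be a small ball centered at $z$, and put $O=\{x\in N:|\pi(x-z)|<3r\}$. As $r\to0$, the set $\overline O\cap\Omega$ shrinks to $z$, and its points are within $3r$ of $\partial\Omega$. By Lemma \ref{growth}, $\eps=r^{-\alpha}\sup_OU$ tends to $0$. Define
\[
\psi(x)=4\eps r^{\alpha-2}\big|\pi(x-z-\tfrac r2e)\big|^2 .
\]
The function $U-\psi$ is positive at $z+\frac r2e$. So its maximizers on $\overline O$ lie in $\Omega$ and satisfy $|\pi(x-z)|<r$. All vectors of $V\cap\Z^d$ are flat for $\psi$, with $j=0$. Proposition \ref{upper}, with $\delta=r$, gives such a maximizer $x$ with
\[
\tfrac12p(F_K)+\tfrac12p(F_K\cap V)\le\rho(x)+\int_{|y|>r}U(x+y)J(y)\,dy+C\eps .
\]

Choose $z'\in\partial\Omega$ with $|x-z'|\le r$, taking $z'=z$ if $V=\{0\}$. For $|y|>r$ we have $|x+y-z'|\le2|y|$. Hence, for fixed $\delta$, the region $r<|y|\le\delta$ contributes at most $C\omega(z',2\delta)$ to the integral. The sum of $\rho(x)$ and the rest of the integral tends to $a_\delta(z)\le a(z)$ as $r\to0$. Letting $r\to0$, $\delta\to0$ and $K\to\infty$ proves \eqref{lowera}.

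\emph{Step 4: conclusion.} By Step 2 and the case $V=\{0\}$ of \eqref{lowera}, we have $a=\frac12$ at all round points. By Dini's theorem, $a_\delta\to a$ locally uniformly on the set of round points, and hence $\omega(\cdot,\delta)\to0$ locally uniformly there. So \eqref{lowera} applies with $V=e^\perp$, and it gives $p(e^\perp)=0$ at every round point.

However, some round point has a normal parallel to an integer vector. Then $e^\perp\cap\Z^d$ is infinite, and $p(e^\perp)>0$ by (H1). This contradiction shows that there are no round points. Finally, in a nonempty bounded domain with $C^2$ boundary, a boundary point farthest from the origin is round.
\end{proof}

\section{The single source}\label{s:single}

\begin{proof}[Proof of Theorem \ref{single}]
Write $r=|x|$ and $R=R_\theta$. We use two classical formulas for $(-\Delta)^{\alpha/2}$ in $B_R(0)$ with zero exterior values \cite{BGR,Getoor}. The Green function with pole at $0$ is
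\[
G(x)=\gamma_0\,r^{\alpha-d}\int_0^{R^2/r^2-1}\frac{s^{\alpha/2-1}\,ds}{(1+s)^{d/2}}=2\gamma_0\int_r^R(t^2-r^2)^{\alpha/2-1}t^{1-d}\,dt .
\]
The solution of $(-\Delta)^{\alpha/2}w=1$ is
\[
w(x)=\gamma_1(R^2-r^2)^{\alpha/2}=\alpha\gamma_1\int_r^R(t^2-r^2)^{\alpha/2-1}t\,dt,\quad\gamma_1=\frac{\Gamma(\frac d2)}{2^\alpha\Gamma(1+\frac\alpha2)\Gamma(\frac{d+\alpha}2)} .
\]
The definition of $R_\theta$ is equivalent to $\theta\alpha\gamma_1=2\gamma_0R^{-d}$. An integration by parts then gives $G-\theta w=b\,U_\theta$. Hence $\delta_0+\cL U_\theta=\theta$ in $B_R(0)$.

Near the sphere $r=R$, the function $U_\theta$ is a smooth multiple of $(R-r)_+^{1+\alpha/2}$. Since $1+\alpha/2>\alpha$, the function $\cL U_\theta$ is continuous across the sphere. Outside the ball it equals $\int U_\theta(y)J(y-x)\,dy$, which decreases along rays. So $0\le\delta_0+\cL U_\theta\le\theta$ everywhere. As $\Theta\ge\frac12$, the function $U_{1/2}$ is admissible, and therefore $U\le U_{1/2}$.

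For the lower bound we first show that $U_\theta$ is strictly convex along rays. Substituting $t=r\tau$ in its definition and differentiating, we find, for a constant $c>0$,
\[
rU_\theta'=(\alpha-d)U_\theta-c(R^2-r^2)^{\alpha/2},\qquad rU_\theta''=(\alpha-d-1)U_\theta'+c\,\alpha r(R^2-r^2)^{\alpha/2-1}.
\]
The definition also shows that $U_\theta'<0$. So $U_\theta''>0$ for $0<r<R$.

Take $\theta=\theta^*$, and suppose that $U_\theta>U$ somewhere. Let $W=\lambda^\alpha U(\cdot/\lambda)$ with $\lambda>1$ close to $1$. By Lemma \ref{origin}, $U_\theta-W$ has a positive maximum at a point $x$ with $0<|x|<R$. Since $U_\theta-W$ is not constant, $\cL W(x)>\cL U_\theta(x)=\theta^*$. On the other hand, $W$ is touched from below at $x$ by a quadratic whose Hessian has a positive eigenvalue. Only proper subspaces then contribute to \eqref{Theta}, so \eqref{super} gives $\cL W(x)\le\theta^*$. This is a contradiction.

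When $d=1$, the only proper subspace is $\{0\}$, so $\theta^*=\frac12$.
\end{proof}

\section{Proofs of analytical estimates}\label{s:proofs}

\begin{proof}[Proof of Lemma \ref{heat}]
The symbol of the rescaled walk is
\[
\phi_n(\xi)=n^\alpha\sum_yp_n(y)\big(1-\cos(\xi\cdot y/n)\big),\qquad\xi\in[-n\pi,n\pi]^d .
\]
It satisfies $\phi_n(\xi)\ge c\min(|\xi|^2,|\xi|^\alpha)$. When $|\xi|/n$ is bounded below, this follows from the terms with $|y|=1$. Otherwise it follows from the terms with $C_0\le|y|\le\min(n/C_0,n/|\xi|)$. By (H1) and (H2), $\phi_n$ converges pointwise to the symbol of $-\cL$. Fourier inversion gives the bound on $\sup h^n_t$ and the uniform convergence. Convergence in $L^1$ follows from Scheff\'e's lemma.

For \eqref{offdiag} we use the standard decomposition into large and small jumps, as in \cite{BGK}. Put $\ell=|x|/N$, where $N=4\sqrt d\,(1+d/\alpha)$, and put $\tau=t\ell^{-\alpha}$. If $\tau\geq1$, the bound on $\sup h_t^n$ suffices, so assume that $\tau<1$. Paths with a rescaled jump longer than $\ell$ contribute at most $Ct\ell^{-d-\alpha}$ to $h^n_t(x)$, by (H1).

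Let $Y$ be the rescaled walk with these jumps removed. Its symbol is at least $\phi_n-C\ell^{-\alpha}$, so the density of $Y_{t/2}$ is at most $C_Tt^{-d/\alpha}$. For $\lambda>0$, each coordinate satisfies
\[
\mathbb E\exp\big(\lambda Y^{(i)}_{t/2}/\ell\big)\le\exp(C\tau e^{2\lambda}).
\]
Choosing $e^{2\lambda}=1/\tau$ gives $\mathbb P(|Y_{t/2}|\ge|x|/2)\le C\tau^{1+d/\alpha}$. If $Y_t=x$, then one of the two halves of the path has displacement at least $|x|/2$. So the density of $Y_t$ at $x$ is at most $C_Tt^{-d/\alpha}\tau^{1+d/\alpha}=C_Tt\ell^{-d-\alpha}$. This proves \eqref{offdiag}, and the bound for $h_t$ follows in the limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compact}]
We identify lattice functions with their extensions to $\R^d$. By Lemma \ref{heat} and dominated convergence, $g_n=\int_0^1P^n_t\sigma_n\,dt$ converges to $g$ in $L^1$ and locally uniformly on $\R^d_*$. The discrete Duhamel formula reads
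\[
w_n:=U_n-g_n=P^n_1(g_n+w_n)-\int_0^1P^n_t\nu_n\,dt .
\]
By \eqref{apriori} and Lemma \ref{heat}, $P^n_1U_n$ is uniformly bounded. Hence so is $w_n$.

Pass to a subsequence along which $w_n$ and $\nu_n$ converge weakly-$*$, to $w$ and $\nu$. The kernels $h^n_t$ converge uniformly and in $L^1$. So the right side converges locally uniformly to the continuous function $P_1(g+w)-\int_0^1P_t\nu\,dt$. Thus $U_n\to U:=g+w$ in $L^1_{\rm loc}$ and locally uniformly on $\R^d_*$. For large $|x|$, \eqref{apriori} and \eqref{offdiag} give $U_n(x)\le C|x|^{-d-\alpha}+2n^{-\alpha}$. This gives uniform convergence at infinity, and shows that $U\in L^1$.

For $\varphi\in C_c^\infty$, the functions $n^\alpha(L_n\varphi(\cdot/n))^\square$ converge to $\cL\varphi$ uniformly and in $L^1$, by (H1) and (H2). Summation by parts then gives $\nu=\sigma+\cL U$.

Finally, the sum in \eqref{tail} is the integral of $U_n(X_n/n+y)-U_n(X_n/n)$ against $n^{d+\alpha}p_n^\square(y)\one\{|[ny]|>\delta n\}$. This kernel is at most $C(\delta+|y|)^{-d-\alpha}$, and it converges almost everywhere to $J(y)\one\{|y|>\delta\}$. Since $U_n\to U$ in $L^1_{\rm loc}$ and $U_n$ is uniformly bounded at infinity, \eqref{tail} follows. The function $\cL^\delta U$ is continuous on $\R^d_*$ because the convolution of an integrable function with a bounded one is continuous.
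\end{proof}

\begin{proof}[Proof of Lemma \ref{origin}]
Duhamel's formula gives
\[
F(x)\le P_\tau F(x)-a\int_0^\tau h_t(x)\,dt+C\tau .
\]
Taking $\tau=1$ shows that $F$ is bounded above, and hence $P_\tau F\le\sup F$. Since $J$ is homogeneous, $h_t(0)=t^{-d/\alpha}h_1(0)$, and $h_1(0)>0$. By Fatou's lemma,
\[
\limsup_{x\to0}F(x)\le\sup F-a\,h_1(0)\,\tau^{1-d/\alpha}+C\tau .
\]
For small $\tau$ the right side is less than $\sup F$.
\end{proof}

\end{document}
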